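\documentclass[aps,pra,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Exact onset of the Mott transition of a one-dimensional Bose gas in a shallow optical lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The shallow-lattice asymptotics of the superfluid--Mott boundary and of the Mott gap are derived, without adjustable parameters, for one-dimensional bosons with contact repulsion at unit filling.
The sine--Gordon coupling is fixed by a Bethe-ansatz matrix element.
The boundary is $K=2+0.218\,V_0/E_{\rm rec}+O(V_0^2)$, where $K$ is the Luttinger parameter of the uniform gas, and a formula for the quadratic term is given.
The slope used so far is too large by a factor of $2.3$, and the gap used to interpret the pinning experiment by a factor of $3.4$.
The reported failure of the sine--Gordon model is traced to these normalizations and to a finite-size effect.
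\end{abstract}

\maketitle

The sine--Gordon (SG) model has been the standard description of a one-dimensional quantum fluid in a weak commensurate potential since the work of Haldane~\cite{Haldane,Giamarchi}.
It predicts that an infinitesimal lattice pins the fluid if its Luttinger parameter $K$ is below $2$.
B\"uchler, Blatter and Zwerger~\cite{Buchler} proposed to see this with cold atoms.
The ensuing experiment~\cite{Haller} was compared with the transition line $K=2+s/2$, where $s=V_0/E_{\rm rec}$ is the lattice depth in recoil energies.
Two Monte Carlo studies in continuous space then found a different boundary.
Astrakharchik {\it et al.}~\cite{AKLM} concluded that the SG model is inadequate at every nonzero depth, both for the boundary and for the gap, and asked whether it can be repaired.
Bo\'eris {\it et al.}~\cite{Boeris} attributed the deviation to the renormalization of $K$ by the lattice.
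Recent experiments still take the gap from simulations~\cite{Yu}.
Is the field theory at fault? And what are the true boundary and gap at small $s$, where the correlation length outgrows any simulation?

In this Letter we answer both questions.
We determine the exact initial slope of the transition line, an expression for its curvature, and the exact leading term of the gap for every $K<2$.
We also show why a fixed-size simulation using the criterion of Ref.~\cite{AKLM} cannot display this slope.
Our tools are Slavnov's form factor~\cite{Slavnov} and its large-size limit~\cite{Slavnov,Kitanine,Shashi}, the level crossing of Nomura and Kitazawa~\cite{NK}, and Zamolodchikov's mass formula~\cite{Zam}.
The idea of inserting microscopic amplitudes into that formula is familiar from spin chains~\cite{spin}.
We assume the usual Luttinger-liquid description of low energies, and ``exact'' is meant in this sense rather than that of a mathematical theorem.
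All numbers follow from the few-point quadratures and small determinants specified below.

We set $\hbar=2m=a_0=1$, where $a_0$ is the lattice constant, so that $E_{\rm rec}=\pi^2$.
Up to a constant, $N$ bosons in the potential $V_0\cos^2\pi x$ on a ring of length $L$ are described by
\begin{equation}
\hat H=\sum_{j}\left[-\frac{\partial^2}{\partial x_j^2}+2\epsilon\cos 2\pi x_j\right]+2\gamma\sum_{j<l}\delta(x_j-x_l),
\qquad \epsilon=\frac{V_0}{4}=\frac{\pi^2s}{4}.
\label{H}
\end{equation}
At unit filling, $N=L$, the coupling $\gamma=2a_0/|a_{\rm 1D}|$ is the Lieb--Liniger parameter~\cite{LL}.
Throughout, $K(\gamma)$ and the sound velocity $c=2\pi/K$ refer to the uniform gas.

Let $|0\rangle$ be the ground state at $\epsilon=0$, and $|1\rangle$ the same state with every particle boosted by $\delta=2\pi/L$.
Define
\begin{equation}
f_N=|\langle 1|\hat\rho(0)|0\rangle|,\qquad A(\gamma)=\lim_{N\to\infty}N^Kf_N .
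\label{Adef}
\end{equation}
The $2k_{\rm F}$ part of the density $\hat\rho$ is proportional to the vertex operator $e^{2i\phi}$, which we normalize by $\langle e^{2i\phi(x)}e^{-2i\phi(0)}\rangle=|x|^{-2K}$.
Its matrix element between the two states is $(2\pi/L)^K$~\cite{Shashi}.
This part of the density is therefore $2A(2\pi)^{-K}\cos(2\pi x+2\phi)$.
Keeping the nonoscillating term of the lattice energy and shifting $\phi$ by a constant, we obtain
\begin{equation}
\hat H_{\rm SG}=\hat H_{\rm Luttinger}-2\mu c\int\cos2\phi\,dx,
\qquad \pi\mu=(2\pi)^{2-K}\,\frac{AKs}{32}.
\label{SG}
\end{equation}
No cutoff enters this matching.
The oscillating terms change $K$, $c$ and the chemical potential only at order $s^2$.
The higher harmonics, of dimension at least $4K$, are irrelevant.

To find $A$ we need the matrix element between two normalized Bethe states with rapidities $\{\lambda\}$, $\{\lambda'\}$ and total momenta $P\neq P'$.
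Write $\lambda_{jl}=\lambda_j-\lambda_l$, $k(\lambda)=\gamma/(\lambda^2+\gamma^2)$ and $F(w)=\prod_j(w-\lambda'_j)/(w-\lambda_j)$.
Let $r_j$ be the residue of $F$ at $\lambda_j$, and put $Y(w)=[F(w+i\gamma)-F(w-i\gamma)]/2i$.
Then~\cite{Slavnov,KBI}
\begin{align}
|\langle\lambda'|\hat\rho(0)|\lambda\rangle|&=
\frac{2^{N-1}|P'-P|\prod_{j<l}(\lambda_{jl}^2+\gamma^2)}{\sqrt{{\cal N}_\lambda{\cal N}_{\lambda'}}\,\prod_{j,l}|\lambda'_j-\lambda_l|}
\left|\det_{j,l\neq p}\Big\{\delta_{jl}Y(\lambda_j)+r_j\big[k(\lambda_{jl})-k(\lambda_{pl})\big]\Big\}\right|,
\label{FF}\\
{\cal N}_\lambda&=\prod_{j<l}\Big(1+\frac{\gamma^2}{\lambda_{jl}^2}\Big)\det\big[LZ_j\delta_{jl}-2k(\lambda_{jl})\big],
\qquad Z_j=1+\frac2L\sum_lk(\lambda_{jl}),\nonumber
\end{align}
where the index $p$ is arbitrary.
For the boost, $\lambda'_j=\lambda_j+\delta$, the two norms coincide and
\begin{equation}
f_N=\frac{\pi D_N}{\det[\delta_{jl}-2k(\lambda_{jl})/LZ_j]}\;\prod_j\frac{Y(\lambda_j)}{\pi Z_j}\;\prod_{j<l}\Big|1-\frac{\delta^2}{\lambda_{jl}^2}\Big|^{-1},
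\label{fN}
\end{equation}
where $D_N$ is the determinant in Eq.~(\ref{FF}) divided by $\prod_jY(\lambda_j)$.

We take $N\to\infty$ along the lines of Refs.~\cite{Slavnov,Kitanine,Shashi}.
Measure rapidities in units of the Fermi rapidity, in which $\gamma$ becomes $\kappa$ and $k(u)=\kappa/(u^2+\kappa^2)$.
Let $\hat k$ be the operator with kernel $k(u-v)/\pi$ on $[-1,1]$.
The $Z_j$ tend to the solution of the Lieb equation,
\begin{equation}
Z=1+\hat kZ,\qquad z\equiv Z(1)=\sqrt K,\qquad \sigma\equiv\int_0^1Z\,du=\frac{\pi\kappa}{\gamma},
\label{Lieb}
\end{equation}
and $F(w)\to\exp\int_{-1}^1Z(v)\,dv/(v-w)$.
We only need couplings for which $1<Z<2$.
The denominator of Eq.~(\ref{fN}) tends to $\det(1-\hat k)$.
Writing the sums over residues as integrals around $[-1,1]$ gives
\begin{equation}
D_N\to D=\frac{\det(1+\hat U)}{Y(u_p)},\qquad
(\hat Uh)(u)=\oint\frac{dw}{2\pi i}\,\frac{F(w)}{Y(w)}\,\big[k(u-w)-k(u_p-w)\big]h(w),
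\label{D}
\end{equation}
which does not depend on the point $u_p$.

In the first product of Eq.~(\ref{fN}), $Y(u)=|F(u+i\kappa)|\sin\pi[Z(u)-1]$.
The $1/N$ correction to the phase is odd in $u$ and drops out.
The moduli, paired under $j\leftrightarrow l$, multiply to $\prod_{j,l}|1-\delta^2/(\lambda_{jl}+i\gamma)^2|^{1/2}$.

The second product is compared with that for equally spaced roots with $Z\equiv z$ on the same interval.
Their number is $N'=Nz/\sigma$, and
\[
\prod_{1\le j<l\le N'}\Big|1-\frac{z^2}{(j-l)^2}\Big|^{-1}\simeq\Big|\frac{\pi z}{\sin\pi z}\Big|^{N'}\,|G(1+z)G(1-z)|\;N'^{-K},
\]
with $G$ the Barnes function.
Split the pairs at a separation $\eta$, with $N^{-1/2}\ll\eta\ll1$.
The close pairs give the same edge factors as the reference system.
In the bulk they give $|\pi Z_j/\sin\pi Z_j|$ per root, which cancels against the first product, and a factor $\exp(-\eta^{-1}\!\int Z^2du)$ from truncating the product formula for the sine.
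The distant pairs give $\exp[\frac12\iint_{|u-v|>\eta}Z(u)Z(v)(u-v)^{-2}du\,dv]$.
Using $2Z(u)Z(v)=Z(u)^2+Z(v)^2-[Z(u)-Z(v)]^2$, one sees that $\eta$ cancels in the ratio to the reference system.
With the reflection formula for $\Gamma$, the result is
\begin{align}
A&=G(2+z)\,G(2-z)\,\Big(\frac\sigma z\Big)^K\,\frac{\sin\pi(z-1)}{z}\;\frac{e^{-I}D}{\det(1-\hat k)},
\label{A}\\
I&=\int_{-1}^1\frac{Z^2-K}{1-u^2}\,du+\frac14\iint_{-1}^{1}\Big[\frac{Z(u)-Z(v)}{u-v}\Big]^2du\,dv
+\frac12\iint_{-1}^{1}\frac{Z(u)Z(v)}{(u-v+i\kappa)^2}\,du\,dv .\nonumber
\end{align}

At strong repulsion this simplifies.
Choose $u_p=-1$, so that the sine cancels against $Y(-1)$.
Then $\sigma/z$, $z\det(1-\hat k)$ and $\det(1+\hat U)$ are all $1+O(\kappa^{-3})$.
For the last of these, note that $F$ is a simple pole at $-1$ up to $O(1/\kappa)$, and that this pole does not contribute to ${\rm tr}\,\hat U$.
Moreover, $-I$ and $\ln|F(-1+i\kappa)|$ both equal $2/\kappa^2+O(\kappa^{-3})$.
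Hence
\begin{equation}
A=G(2+\sqrt K)\,G(2-\sqrt K)\,\big[1+O(\gamma^{-3})\big].
\label{Astrong}
\end{equation}
Barnes-function amplitudes of this type also occur for hard rods~\cite{rods}.

The phase diagram requires $A_c=A|_{K=2}$.
Four-point Gauss--Legendre quadrature reduces Eq.~(\ref{Lieb}) to two linear equations.
It gives $z=1.4142$ at $\kappa=1.653$, where
\[
Z(u)\simeq1.51288-0.11276\,u^2+0.01438\,u^4-0.00032\,u^6 .
\]
At this point $\sigma=1.4781$, $\gamma=3.513$, $dK/d\gamma=-0.224$, $\det(1-\hat k)=0.6349$ and $I=0.5445+0.0066-0.9917$.
To evaluate $D$, we replace the factor $F(w)$ in the numerator of Eq.~(\ref{D}) by its third-order Pad\'e approximant at infinity.
The contour integral becomes a sum over three poles, and taking $u_p$ at one of them leaves a $2\times2$ determinant.
Table~\ref{tab} shows that the three choices agree.
Equation~(\ref{A}) now gives
\begin{equation}
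A_c=0.8315\times1.0925\times0.6816\times\frac{1.5536\times0.5754}{0.6349}=0.872 .
\label{Ac}
\end{equation}
The table also lists $N^2f_N$ calculated directly from Eq.~(\ref{fN}), which tests the whole limiting procedure.
Passing $A_c+(C_1+C_2\ln N)/N^2$ through the three values gives $A_c=0.872$ again.

\begin{table}[t]
\caption{Two evaluations of the amplitude at $\gamma=3.513$.
Left: poles and residues of the Pad\'e approximant of $F$, and the value of $D$ when the given pole is used as $u_p$ (the second-order approximant gives $0.5765$ and $0.5746$).
Right: Eq.~(\ref{fN}) for small rings.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{rrcc|clc}
pole $w$ & residue & $Y(w)$ & $D$ & $N$ & Bethe roots $\lambda_j$ & $N^2f_N$\\ \hline
$0.23616$ & $0.14134$ & $0.82992$ & $0.5754$ & 2 & $\pm1.03734$ & $0.91824$\\
$-0.65751$ & $2.66211$ & $1.61598$ & $0.5753$ & 3 & $0,\ \pm1.39495$ & $0.89568$\\
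$-1.05678$ & $-5.75971$ & $1.90948$ & $0.5755$ & 4 & $\pm0.51900,\ \pm1.57568$ & $0.88658$
\end{tabular}
\end{ruledtabular}
\end{table}

We can now locate the transition.
On a ring of $L=N$ sites, let $E_{N+\nu}$ be the ground-state energy with $\nu$ extra particles.
Let $E_N+T\mp W$ be the two lowest $N$-particle levels with antiperiodic boundary conditions.
On the transition line the SG model has a hidden $SU(2)$ symmetry, under which the lower antiperiodic state and the states $\nu=\pm2$ form a triplet~\cite{NK}.
Therefore
\begin{equation}
T-W=\tfrac12(E_{N+2}+E_{N-2})-E_N .
\label{cross}
\end{equation}
This holds to all orders in the marginal couplings, up to corrections from irrelevant operators that disappear as $N\to\infty$.

Put $\Omega=2\pi c/L$.
At $s=0$ the two antiperiodic states are the ground state boosted by $\pm\delta/2$, so $T=\pi^2/N=\Omega K/4$.
The right-hand side of Eq.~(\ref{cross}) is $\Omega/K$.
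The lattice couples the two states, and by Galilean invariance $W=\epsilon Nf_N+O(s^3)$.
No other quantity has a term linear in $s$.
Dividing Eq.~(\ref{cross}) by $T$ gives $1-A_cs/4=4/K^2$ to first order.
The transition line is thus
\begin{equation}
K(\gamma_c)=2+\frac{A_c}{4}\,s+b\,s^2+\dots,\qquad \frac{A_c}4=0.218 .
\label{line}
\end{equation}
To first order this reads $\gamma_c=3.513-0.97\,s$, or $|a_{\rm 1D}|/a_0=0.569+0.158\,s$.
The coefficient $1/2$ of the line used in Ref.~\cite{Haller} is $2.3$ times too large.
A change of the initial value of $K$ by the lattice is of order $s^2$ and cannot compensate for this.

Such changes enter the coefficient $b$, which follows from the next order of Eq.~(\ref{cross}).
We first eliminate $E_{N\pm2}$ in favor of $\Delta_{\rm c}=E_{N+1}-2E_N+E_{N-1}$ by conformal perturbation theory (cf.\ Ref.~\cite{Lukyanov}).
At $K=2$, each of the operators $e^{\pm2i\phi}$ reaches the descendants of chiral level $n$ with total weight $n+1$.
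In the sector $\nu$, momentum conservation makes the left and right levels differ by $|\nu|$.
The second-order shift of $E_{N+\nu}$ is therefore
\[
-\frac{2W^2}{\Omega}\sum_{n\ge0}\frac{(n+1)(n+1+|\nu|)}{2n+2+|\nu|}\,e^{-t(2n+2+|\nu|)}
=-\frac{2W^2}{\Omega}\Big[B_0+B_2\nu^2-\frac{|\nu|}8+\frac{\nu^2}8\,\psi\Big(1+\frac{|\nu|}2\Big)\Big].
\]
Here $\psi$ is the digamma function, and only $B_0$ and $B_2$ depend on the short-time cutoff $t\to0$.
Combine the sectors $|\nu|=2,1,0$ with weights $1,-4,3$.
This removes $B_0$, $B_2$ and all nonuniversal changes of $K$ and $c$, and reduces the bracket to $\ln2-\frac14$.
Since $\Omega=2T$ at this order, Eq.~(\ref{cross}) becomes
\begin{equation}
2\Delta_{\rm c}=T-W+\big(\ln2-\tfrac14\big)W^2/T+O(s^3).
\label{cross2}
\end{equation}

Define $K_N(\gamma)$ by $\Delta_{\rm c}|_{s=0}=2\pi^2/NK_N^2$, so that $K_N\to K$, and let $\alpha_N=N^2f_N/4$.
Write the second-order shifts produced by the lattice in Eq.~(\ref{H}) as $-\chi_{N+\nu}\epsilon^2/\pi^2$ for $E_{N+\nu}$, and as $-\tilde\chi_N\epsilon^2/\pi^2$ for the center of the antiperiodic doublet.
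These susceptibilities belong to the uniform gas and are sums over the form factors~(\ref{FF}).
Solving Eq.~(\ref{cross2}) for $K_N$ gives $b=\lim_{N\to\infty}b_N$, with
\begin{equation}
b_N=\alpha_N\frac{d\alpha_N}{dK_N}+(1-\ln2)\,\alpha_N^2-\frac N{16}\big(2\chi_{N+1}+2\chi_{N-1}-3\chi_N-\tilde\chi_N\big)
\label{b}
\end{equation}
evaluated at $K_N=2$.
The first two members of the sequence are given in Table~\ref{tabb}.
They suggest $b\approx0.03$.
Unlike Eq.~(\ref{Ac}), this number is only a rough estimate, since we have not followed the sequence to convergence.

\begin{table}[t]
\caption{Ingredients of Eq.~(\ref{b}).
All entries but one involve only the one- and two-body problems and unperturbed Bethe energies.
The three-body susceptibility $\chi_3=2\pi^2\sum_n|\langle n|\sum_je^{2\pi ix_j}|0\rangle|^2/\omega_n$ is dominated by the two lowest states, with $\omega_n=24.87,\ 46.66$ and squared matrix elements $0.387,\ 2.316$.
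They exhaust $99.4\%$ of the $f$-sum rule, which bounds the remainder.}
\label{tabb}
\begin{ruledtabular}
\begin{tabular}{ccccccccc}
$N$ & $\gamma$ & $\alpha_N$ & $d\alpha_N/dK_N$ & $\chi_{N-1}$ & $\chi_N$ & $\tilde\chi_N$ & $\chi_{N+1}$ & $b_N$\\ \hline
1 & $\pi$ & $1/4$ & $0$ & $0$ & $1/2$ & $1/8$ & $0.758$ & $0.026$\\
2 & $3.421$ & $0.2259$ & $-0.178$ & $1/2$ & $0.988$ & $1.040$ & $1.288(2)$ & $0.029$
\end{tabular}
\end{ruledtabular}
\end{table}

A comparison with simulations is possible at $s=2$.
Reference~\cite{Boeris} finds $\gamma_c=2.2\pm0.1$ from a fit to the gap and $\gamma_c\sim2$ from the one-body density matrix.
We convert $K$ to $\gamma$ with $K\simeq\pi(\gamma-\gamma^{3/2}/2\pi)^{-1/2}$, which is accurate in this range.
The earlier line then gives $\gamma_c=1.34$.
Equation~(\ref{line}) gives $2.17$ at first order, and $1.94$ with $b=0.03$.
This depth is not small, and the difference between our two values indicates the truncation error.
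Within that error the discrepancy is gone.

We turn to the Luttinger parameter $K_*$ in the presence of the lattice.
Near the end point, the couplings obey $dy_1/d\ell=-y_2^2$ and $dy_2/d\ell=-y_1y_2$, where $\ell$ is the logarithm of the length scale and initially $y_1=K-2$~\cite{Giamarchi}.
The separatrix is $y_1=y_2$, so Eq.~(\ref{line}) fixes the initial value $y_2=A_cs/4$.
Since $y_1^2-y_2^2$ is conserved, the superfluid has, to leading order,
\begin{equation}
K_*=2+\sqrt{(K-2)^2-(0.218\,s)^2}.
\end{equation}
The cosine term is Lorentz invariant, so $c$ changes only at order $s^2$.
On the transition line the superfluid fraction $K_*c/v_{\rm F}$, with $v_{\rm F}=2\pi$, is therefore $2/K+O(s^2)=1-0.109\,s+O(s^2)$.

In Ref.~\cite{AKLM} the Luttinger parameter was read from the static structure factor $S(2\pi/L)$ of $12$ particles and set equal to $2$.
At fixed $N$ this criterion cannot give a term linear in $s$.
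The ground state is nondegenerate and the lattice is a bounded perturbation, so $S(2\pi/L)$ is analytic in $\epsilon$.
A translation by half a period reverses the sign of $\epsilon$ and leaves $S$ unchanged, so $S$ is even in $\epsilon$.
Wherever $\partial S/\partial\gamma\neq0$, a curve of constant $S$ thus satisfies $\gamma(s)=\gamma(0)+O(s^2)$.
It must separate from the true boundary immediately, which is no evidence against the field theory.

Finally, consider the gap $\Delta=\lim_{N\to\infty}\Delta_{\rm c}$ for $K<2$.
An extra particle or hole is a SG soliton or antisoliton, so $\Delta=2cM$, where $M$ is the soliton mass in units of inverse length.
In the normalization of Eq.~(\ref{SG}), the mass satisfies~\cite{Zam}
\[
\pi\mu=\frac{\Gamma(K/2)}{\Gamma(1-K/2)}\left[\frac{M\sqrt\pi\;\Gamma\big(\frac1{2-K}\big)}{2\,\Gamma\big(\frac K{4-2K}\big)}\right]^{2-K}.
\]
Consequently, as $s\to0$ at any fixed $\gamma>3.513$,
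\begin{equation}
\frac{\Delta}{E_{\rm rec}}\simeq\frac{16}{\sqrt\pi\,K}\,\frac{\Gamma\big(\frac K{4-2K}\big)}{\Gamma\big(\frac1{2-K}\big)}
\left[\frac{A\,K\,\Gamma(1-K/2)}{32\,\Gamma(K/2)}\,s\right]^{\frac1{2-K}},
\label{gap}
\end{equation}
with $A$ given by Eq.~(\ref{A}).
For $K=1$ this is the free-fermion gap $V_0/2$.

Close to the end point the power law gives way to an essential singularity.
Integrating the flow to strong coupling gives $\ln(E_{\rm rec}/\Delta)\simeq\arccos(-y_1/y_2)/\sqrt{y_2^2-y_1^2}$, which equals $2\pi/A_cs=7.2/s$ at $K=2$.
For $-y_1\gg y_2$ its continuation is $|y_1|^{-1}\ln(2|y_1|/y_2)$.
The bracket in Eq.~(\ref{gap}) indeed tends to $A_cs/8|y_1|=y_2/2|y_1|$ as $K\to2$.
The mass formula and the level crossing thus lead to the same slope in Eq.~(\ref{line}).

Equation~(\ref{gap}) can also be tested without field theory or form factors.
For large $\gamma$ one has $K\simeq1+4/\gamma$, and Eq.~(\ref{Astrong}) gives $d\ln A/dK=\frac12+\psi(1)$ at $K=1$.
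The digamma functions cancel in the expansion of Eq.~(\ref{gap}), which predicts
\begin{equation}
\Delta=\frac{V_0}2\left[1-\frac4\gamma\Big(\ln\frac{32}s-\frac12\Big)+\dots\right].
\label{check}
\end{equation}

In the same regime the bosons map onto weakly interacting fermions~\cite{CS}, a mapping applied to this lattice problem in Ref.~\cite{LH}.
The first-order energy of a Slater determinant of orbitals $\varphi$ is $-(4/\gamma)\int(\rho\tau-|\sum\varphi^*\varphi'|^2)\,dx$, where $\rho=\sum|\varphi|^2$ and $\tau=\sum|\varphi'|^2$.
With the lowest band filled, the energy of a real band-edge orbital therefore shifts by $-(4/\gamma)\int(\rho\varphi'^2+\tau\varphi^2-\rho'\varphi\varphi')\,dx$.
The upper and lower edge orbitals are proportional to $\cos\pi x$ and $\sin\pi x$.
The gap thus changes by $-(4/\gamma)(\tau_1-3\pi^2\rho_1)$, where $\rho_1$ and $\tau_1$ are the coefficients of $\cos2\pi x$ in $\rho$ and $\tau$.
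To leading order in $\epsilon$ these come from the mixing of the plane waves $q-\pi$ and $q+\pi$:
\[
\rho_1=-\int_0^{2\pi}\frac{dq}{\pi}\frac{\epsilon}{\sqrt{4\pi^2q^2+\epsilon^2}}\simeq-\frac{\epsilon}{2\pi^2}\ln\frac{32}s,
\qquad
\tau_1+\pi^2\rho_1\simeq-\int_0^{2\pi}\frac{dq}{\pi}\frac{\epsilon\,q^2}{2\pi q}=-\epsilon .
\]
The change of the gap is $-(4/\gamma)\,2\epsilon\,[\ln(32/s)-\frac12]$.
This reproduces Eq.~(\ref{check}), including the constant.

For $\gamma=11$, the coupling studied in Refs.~\cite{Haller,AKLM}, Eq.~(\ref{Lieb}) gives $K=1.367$ and Eq.~(\ref{Astrong}) gives $A\approx0.96$.
Then
\begin{equation}
\Delta\simeq0.15\,s^{1.58}E_{\rm rec}.
\end{equation}
The expression printed in the Methods of Ref.~\cite{Haller} gives $0.52\,s^{1.58}E_{\rm rec}$ at the same $K$, which is larger by a factor of $3.4$.
Its disagreement with the Monte Carlo gap of Ref.~\cite{AKLM} is therefore to be expected.

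In summary, the SG model does describe the Bose gas in a shallow lattice once its coupling is taken from the microscopic wave functions.
The transition line leaves the point $\gamma=3.513$ with slope $dK/ds=0.218$, and the superfluid fraction on it decreases linearly with the depth.
The gap follows Eq.~(\ref{gap}) for all $K<2$, and an independent strong-coupling calculation confirms its normalization.
The curvature of the boundary is reduced by Eq.~(\ref{b}) to response functions of the integrable gas, although its precise value remains to be evaluated.
These results settle the question raised in Ref.~\cite{AKLM} and provide parameter-free benchmarks for experiments and simulations.

\end{document}
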